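# Homogenization on parallelizable manifolds from one energy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the homogenization theorem of Faraco, Guijarro, Kurylev and Ruiz, in its general form for strongly two-scale convergent coefficients. We estimate the error directly, without compactness or subsequences. The same inequality gives strong two-scale convergence of the gradients, a rate for smooth data, and a version for non-parallelizable manifolds.

## 1. Introduction

### Known results

Faraco, Guijarro, Kurylev and Ruiz [1] define oscillating coefficients on a Riemannian manifold with a frame. They cut the manifold into small Voronoi cells. On each cell they transplant a periodic pattern from the tangent space at the centre, and they glue the patterns by a partition of unity. Their main theorem says that the resulting elliptic equations homogenize according to the cell formula [1, Theorem 1.2]. The same holds for every strongly two-scale convergent family of self-adjoint, uniformly elliptic coefficients [1, Theorems 9.3 and 10.5].

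To my knowledge, theirs is the only proof. It transfers the two-scale compactness method of Nguetseng [2] and Allaire [3] to manifolds.

In Euclidean space, lattices that vary from point to point were treated earlier by Briane [4] and by Ptashnyk [5, 6]. Ptashnyk develops a locally periodic compactness theory and an unfolding operator. On manifolds, Dobberschütz [7] and Hoppe, Masamune and Neukamm [8] obtain cell formulas for coefficients that are periodic in fixed charts, by unfolding and by H-compactness respectively. The charts in [1] shrink and move as the period tends to zero.

### What is new

We prove the full theorem of [1] with the following replacements.

| In [1] | Here |
|---|---|
| Toponogov's theorem, regularity of Voronoi faces and the coarea formula (§3) | Shrinking each patch towards its centre (Lemma 1) |
| Oscillatory integrals estimated by repeated integration by parts, using cutoff derivatives of all orders (§§4, 7) | The chain rule and a single integration by parts, with Lipschitz cutoffs (Lemma 2) |
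| Two-scale compactness, tensor calculus and the structure theorem for limits of gradients (§§5, 6, 8) | Sums and products of strong limits (Lemma 3) and the energy inequality (7) |

The idea is to add to the homogenized flux the divergence of an oscillating skew-symmetric matrix. Such a field is almost orthogonal to all gradients, however badly the phases of neighbouring patches match. So the interfaces need no analysis beyond a bound on their volume.

Skew-symmetric flux potentials are classical in periodic homogenization [9, Chapter 1], and Lemma 3 follows the Euclidean pattern of [3]. No result of [1] and no homogenization theorem is used.

Our statement is also stronger. The gradients converge strongly in the two-scale sense, self-adjointness and boundary regularity are not needed, and more scales are allowed. Section 6 gives results on two questions raised in the introduction of [1].

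## 2. Setting and statement

Let $(M,g)$ be a closed connected Riemannian $n$-manifold, and let $\Omega\subset M$ be open with $\overline\Omega\ne M$. Let $e_1,\dots,e_n$ be a smooth frame, not necessarily orthonormal, on an open set $N\supset\overline\Omega$. In [1], $N=M$. Bounded domains in noncompact parallelizable manifolds also fit this setting, since a neighbourhood of a compact set embeds isometrically in a closed manifold of the same dimension.

Put $Y=\mathbb R^n/\mathbb Z^n$. The frame identifies the torus bundle of [1] with $N\times Y$, and its normalized measure with $d\mathrm{vol}\,dy$. We write vectors and endomorphisms in the frame. With $G=(g(e_l,e_m))$ and $Du=(e_1u,\dots,e_nu)$, the gradient and the vertical gradient are
$$\operatorname{grad}u=G^{-1}Du,\qquad \operatorname{grad}_yw=G^{-1}\nabla_yw .$$

A *test function* is an element of $C_c^\infty(N\times Y)$. A bar denotes the mean over $Y$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$ or $L^2(\Omega\times Y)$. By Poincaré's inequality, $\|Dz\|$ is an equivalent norm on $H_0^1(\Omega)$. Throughout, $\varepsilon$ is small, and constants do not depend on $\varepsilon$ or on the patch.

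### Patches

Choose scales $r=r(\varepsilon)$ and $\delta=\delta(\varepsilon)$ with
$$\varepsilon\le\delta,\qquad \kappa:=r+\sqrt{\delta/r}\longrightarrow0 .$$
In [1], $r=\varepsilon^\beta$ and $\delta=\varepsilon^\alpha$ with $\frac12<\beta<\alpha<1$.

Let $\{p_j\}$ be a maximal $r$-separated set in $M$, with Voronoi cells
$$V_j=\{q: d(q,p_j)\le d(q,p_k)\text{ for all }k\}\subset B(p_j,r).$$
The balls $B(p_j,r/2)$ are disjoint. Hence there are at most $Cr^{-n}$ centres, and at most $C$ in any ball of radius $2r$.

Write $k\sim j$ if $k\ne j$ and $V_k\cap V_j\neq\emptyset$. In that case $r\le d(p_j,p_k)<2r$. The *patches* are the closed sets
$$V_j^+=\{q: d(q,p_j)\le d(q,p_k)+\delta\text{ for all }k\sim j\}\supset V_j .$$
Fix any Lipschitz functions $\psi_j\ge0$ with
$$\sum_j\psi_j=1,\qquad \psi_j=0\text{ off }V_j^+,\qquad |d\psi_j|\le C/\delta. \tag{1}$$
After Lemma 1 we check that the partition of unity of [1] has these properties.

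### Oscillating functions

Let $x_j(q)\in\mathbb R^n$ be the coordinates of $\exp_{p_j}^{-1}q$ in the frame at $p_j$. For a function $\phi$ on $N\times Y$, define on $\Omega$
$$\phi_j=\phi(p_j,x_j/\varepsilon),\qquad \phi^\varepsilon=\sum_j\psi_j\phi_j .$$
As in [1], $F_\varepsilon\in L^2(\Omega)$ *converges strongly two-scale* to $F\in L^2(\Omega\times Y)$, written $F_\varepsilon\Rightarrow F$, if
$$\|F_\varepsilon\|\to\|F\|\quad\text{and}\quad\int_\Omega F_\varepsilon\phi^\varepsilon\to\iint_{\Omega\times Y}F\phi\quad\text{for every test function }\phi. \tag{2}$$
Both notations apply entrywise to vectors and matrices. In [1], tensors are tested against all smooth vector fields and forms; this is equivalent by Lemma 3(c) below.

Let $L_j=(e_mx_j^l)_{l,m}$ be the matrix of $dx_j$. Since $L_j(p_j)=I$,
$$L_j=I+O(r),\qquad G=G(p_j)+O(r)\qquad\text{on }B(p_j,2r). \tag{3}$$
An endomorphism field $A(p,y)$ gives two oscillating tensors,
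$$A^\varepsilon=\sum_j\psi_jA_j,\qquad \widetilde A^\varepsilon=\sum_j\psi_jL_j^{-1}A_jL_j .$$
The first oscillates the coordinates of $A$, and the second pulls $A$ back by the maps $x_j/\varepsilon$. In [1] they are called $\bar A^\varepsilon$ and $A^\varepsilon$, respectively.

### The homogenized problem

Call a measurable endomorphism field $A$ *$K$-elliptic* if $g(AX,X)\ge K^{-1}|X|_g^2$ and $|AX|_g\le K|X|_g$ for all $X$. Let $A_\varepsilon$ on $\Omega$ and $A$ on $\Omega\times Y$ be $K$-elliptic, and put
$$a_\varepsilon=A_\varepsilon G^{-1},\qquad a=AG^{-1}.$$
Then $g(A_\varepsilon\operatorname{grad}u,\operatorname{grad}z)=a_\varepsilon Du\cdot Dz$. There are constants $\lambda,\Lambda>0$ with $a\xi\cdot\xi\ge\lambda|\xi|^2$ and $|a\xi|\le\Lambda|\xi|$, and likewise for $a_\varepsilon$.

Let $H^1_\#$ be the space of mean-zero functions in $H^1(Y)$. For $\xi\in\mathbb R^n$, the Lax–Milgram lemma gives a unique $w_\xi\in L^2(\Omega;H^1_\#)$, linear in $\xi$, with
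$$\operatorname{div}_y\big(a(\xi+\nabla_yw_\xi)\big)=0 .$$
Testing with $w_\xi$ gives $\|\nabla_yw_\xi(p,\cdot)\|_{L^2(Y)}\le\Lambda|\xi|/\lambda$ for almost every $p$. Define $a^*\xi=\int_Ya(\xi+\nabla_yw_\xi)\,dy$ and $A^*=a^*G$. By the cell equation,
$$a^*\xi\cdot\xi'=\int_Ya(\xi+\nabla_yw_\xi)\cdot(\xi'+\nabla_yw_{\xi'})\,dy ,$$
so $a^*$ is bounded and $a^*\xi\cdot\xi\ge\lambda|\xi|^2$. With $\xi=GX$ and $\xi'=GX'$, this is the cell formula of [1]:
$$g(A^*X,X')=\int_Yg\big(A(X+\operatorname{grad}_yw_\xi),\,X'+\operatorname{grad}_yw_{\xi'}\big)\,dy .$$

Given $f\in H^{-1}(\Omega)$, let $u_\varepsilon,u\in H^1_0(\Omega)$ be the unique solutions of
$$-\operatorname{div}(A_\varepsilon\operatorname{grad}u_\varepsilon)=f=-\operatorname{div}(A^*\operatorname{grad}u).$$
Put
$$u_1(p,y)=w_{Du(p)}(p,y),\qquad E=Du+\nabla_yu_1,\qquad J=aE .$$
Then $u_1\in L^2(\Omega;H^1_\#)$ and $\bar J=a^*Du$, so
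$$\operatorname{div}_yJ=0,\qquad \int_\Omega\bar J\cdot Dz=f(z)\quad\text{for all }z\in H_0^1(\Omega). \tag{4}$$
This says that $(u,u_1)$ solves the two-scale homogenized system of [1, Theorem 9.3]. It is the only solution, by ellipticity and the identity $\|Dz+\nabla_yz_1\|^2=\|Dz\|^2+\|\nabla_yz_1\|^2$.

> **Theorem.**
>
> **(i)** If $A_\varepsilon$ and $A$ are $K$-elliptic and $A_\varepsilon\Rightarrow A$, then
> $$u_\varepsilon\rightharpoonup u\ \text{ in }H_0^1(\Omega),\qquad \operatorname{grad}u_\varepsilon\Rightarrow\operatorname{grad}u+\operatorname{grad}_yu_1 .$$
>
> **(ii)** Let $A$ be $K$-elliptic on $N\times Y$, with $p\mapsto A(p,\cdot)$ continuous into $L^2(Y)$. Then $A^\varepsilon$ and $\widetilde A^\varepsilon$ are $2K$-elliptic for small $\varepsilon$ and converge strongly two-scale to $A$. If $A$ is self-adjoint, the same holds for their self-adjoint parts. Thus (i) applies to each of these families.

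Some continuity in $p$ is needed in (ii), because $A^\varepsilon$ samples $A$ on finitely many fibres. Our hypothesis is the class $C(M,L^2)$ of [1, Lemma 9.4], understood in the usual sense. Part (i) needs no continuity.

## 3. The patches barely overlap

Let $Z$ be the closed set of points that lie in at least two patches.

**Lemma 1.** *We have $V_j^+\subset B(p_j,2r)$ and $\operatorname{vol}Z\le C\kappa^2$.*

*Proof.* The open sets $W_j=M\setminus\bigcup_{k\ne j}V_k\subset V_j$ are disjoint. We show that a slight contraction towards $p_j$ maps $V_j^+$ into $W_j$.

Write $\exp=\exp_{p_j}$. In normal coordinates the metric is Euclidean up to second order. So on the closed ball of radius $2r$, $\exp$ distorts distances and volumes by a factor $1+O(r^2)$.

Suppose $\exp X\in V_j^+$ and $|X|\le2r$. For $k\sim j$, write $p_k=\exp X_k$ with $|X_k|<2r$. For $0\le s\le1$, the function
$$\theta(s):=d(\exp sX,p_k)^2-d(\exp sX,p_j)^2=|X_k|^2-2s\langle X,X_k\rangle+O(r^4)$$
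is affine up to $O(r^4)$. We have $\theta(0)\ge r^2$, and $\theta(1)\ge-4r\delta$ by the definition of $V_j^+$. Take $t=C_1\kappa^2$ with $C_1$ large. Then
$$\theta(s)\ge(1-s)r^2-4r\delta-Cr^4>0\qquad(0\le s\le1-t).$$
So the path $\exp sX$, $0\le s\le 1-t$, meets no $V_k$ with $k\sim j$. It starts in $W_j$, and a first point outside $W_j$ would lie in $V_j\cap V_k$ for some $k\sim j$. Hence $\exp((1-t)X)\in W_j$.

In particular $(1-t)|X|<r$, so $V_j^+$ has no point at distance exactly $2r$ from $p_j$. By the triangle inequality, $V_j^+$ contains every minimizing geodesic from $p_j$ to one of its points. Therefore $V_j^+\subset B(p_j,2r)$.

The contraction thus applies to all of $V_j^+$, and gives $\operatorname{vol}V_j^+\le(1+C\kappa^2)\operatorname{vol}W_j$. Since the patches cover $M$,
$$\operatorname{vol}Z\le\sum_j\operatorname{vol}V_j^+-\operatorname{vol}M\le C\kappa^2\operatorname{vol}M. \qquad\square$$

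The partition of unity of [1, §3.3] is
$$\psi_j=\frac{\gamma_j}{\sum_k\gamma_k},\qquad \gamma_j=\prod_{k\sim j}H\Big(\frac{d(\cdot,p_k)-d(\cdot,p_j)}{\delta}\Big),$$
where $H$ is a smooth step function that increases strictly from $0$ to $1$ on $[-1,1]$. Each product has boundedly many factors. So $|d\gamma_j|\le C/\delta$, $\gamma_j\ge c>0$ on $V_j$, and $\gamma_j=0$ off $V_j^+$. By Lemma 1, each point lies in boundedly many patches. Hence (1) holds.

## 4. Calculus of oscillating functions

Write $F_\varepsilon\approx F'_\varepsilon$ if $\|F_\varepsilon-F'_\varepsilon\|\le C\kappa$, where $C$ may depend on the test functions involved. For a matrix field $\sigma$, put $(\operatorname{div}_y\sigma)_l=\sum_m\partial_{y_m}\sigma_{lm}$.

**Lemma 2.** *Let $\phi,\chi,h$ be test functions, with $h$ independent of $y$. Let $\sigma$ be a skew-symmetric matrix of test functions. Then:*

*(a) $h^\varepsilon\approx h$, $\quad\phi^\varepsilon\chi^\varepsilon\approx(\phi\chi)^\varepsilon$, and $\quad\varepsilon D\phi^\varepsilon\approx(\nabla_y\phi)^\varepsilon$. All these functions are uniformly bounded.*

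*(b) $\phi^\varepsilon\rightharpoonup\bar\phi$ in $L^2(\Omega)$.*

*(c) $\big|\int_\Omega(\operatorname{div}_y\sigma)^\varepsilon\cdot Dz\big|\le C_\sigma\kappa\|Dz\|$ for all $z\in H^1_0(\Omega)$.*

*Proof.* (a) The chain rule gives
$$\varepsilon D\phi^\varepsilon=\sum_j\varepsilon\,\phi_jD\psi_j+\sum_j\psi_jL_j^{T}(\nabla_y\phi)_j .$$
This is uniformly bounded, because $\varepsilon\le\delta$ and each point lies in boundedly many patches. The other functions in (a) are clearly bounded. By Lemma 1, the set $Z$ therefore contributes $O(\kappa)$ to each $L^2$ error.

Near a point outside $Z$, one $\psi_j$ equals $1$ and the others vanish. There the second relation is exact. The first and third hold with error $O(r)$, by Lemma 1 and (3).

(b) For Lipschitz $\tau$ and $\zeta\in C_c^\infty(\Omega)$, the divergence theorem gives
$$\int_\Omega(e_m\tau)\,\zeta=-\int_\Omega\tau\,(e_m\zeta+\zeta\operatorname{div}e_m). \tag{5}$$
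Write $\phi=\bar\phi+\operatorname{div}_y\Phi$, with the test field $\Phi=\nabla_y\Delta_y^{-1}(\phi-\bar\phi)$. By (a),
$$\phi^\varepsilon\approx\bar\phi+\varepsilon\sum_me_m\Phi_m^\varepsilon .$$
By (5), the last term tends to $0$ in distributions. Since $\phi^\varepsilon$ is bounded, (b) follows.

(c) By density we may take $z\in C_c^\infty(\Omega)$. By (a), the $l$-th component of $(\operatorname{div}_y\sigma)^\varepsilon$ is $\approx\varepsilon\sum_me_m\sigma_{lm}^\varepsilon$. By (5) and skew-symmetry,
$$\varepsilon\sum_{l,m}\int_\Omega(e_m\sigma^\varepsilon_{lm})\,e_lz=-\varepsilon\sum_{l,m}\int_\Omega\sigma_{lm}^\varepsilon\Big(\tfrac12[e_m,e_l]z+(\operatorname{div}e_m)\,e_lz\Big).$$
The brackets $[e_m,e_l]$ are vector fields, so only first derivatives of $z$ remain. The right side is at most $C\varepsilon\|Dz\|$ in absolute value, and $\varepsilon\le\kappa$. $\square$

**Lemma 3.**

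*(a) Suppose that for each $\eta>0$ there is a family $F_\varepsilon'\Rightarrow F'$ with $\|F-F'\|\le\eta$ and $\limsup\|F_\varepsilon-F'_\varepsilon\|\le\eta$. Then $F_\varepsilon\Rightarrow F$.*

*(b) For every test function $\phi$ we have $\phi^\varepsilon\Rightarrow\phi$. If $F_\varepsilon\Rightarrow F$, then*
$$\|F_\varepsilon-\phi^\varepsilon\|\to\|F-\phi\|. \tag{6}$$

*(c) The relation $\Rightarrow$ is linear, and $h\Rightarrow h$ for every $h\in L^2(\Omega)$. If $F_\varepsilon\Rightarrow F$ and $b_\varepsilon\Rightarrow b$ with $|b_\varepsilon|,|b|\le B$, then $b_\varepsilon F_\varepsilon\Rightarrow bF$.*

*Proof.* Part (a) follows from (2) and the triangle inequality.

Lemma 2(a,b) gives $\int_\Omega\phi^\varepsilon\chi^\varepsilon\to\iint\phi\chi$ for all test functions $\phi,\chi$. Hence $\phi^\varepsilon\Rightarrow\phi$, and (6) follows by expanding the square.

For (c), approximate the limits by test functions and apply (a). For sums this works by (6), and for constant families by the first relation of Lemma 2(a). For products, note that
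$$b_\varepsilon F_\varepsilon-(\chi\phi)^\varepsilon\approx b_\varepsilon(F_\varepsilon-\phi^\varepsilon)+(b_\varepsilon-\chi^\varepsilon)\phi^\varepsilon .$$
Thus both $\limsup\|b_\varepsilon F_\varepsilon-(\chi\phi)^\varepsilon\|$ and $\|bF-\chi\phi\|$ are at most
$$B\|F-\phi\|+\|b-\chi\|\sup|\phi| .$$
Choose first $\phi$ and then $\chi$ to make this small. $\square$

## 5. Proof of the Theorem

### Part (i)

**Step 1: the energy inequality.** Let $U\in H_0^1(\Omega)$ and put $z=u_\varepsilon-U$. By ellipticity, the equation for $u_\varepsilon$, and (4),
$$\lambda\|Dz\|^2\le\int_\Omega a_\varepsilon(Du_\varepsilon-DU)\cdot Dz=\int_\Omega(\bar J-a_\varepsilon DU)\cdot Dz .$$
Let $\sigma$ be any skew-symmetric matrix of test functions. Add and subtract $(\operatorname{div}_y\sigma)^\varepsilon$, and use Lemma 2(c). This gives
$$\boxed{\ \lambda\|Du_\varepsilon-DU\|\le\big\|\bar J+(\operatorname{div}_y\sigma)^\varepsilon-a_\varepsilon DU\big\|+C_\sigma\kappa .\ } \tag{7}$$

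**Step 2: the choice of $U$.** Fix $v\in C_c^\infty(\Omega\times Y)$. For small $\varepsilon$, the function $U_\varepsilon=u+\varepsilon v^\varepsilon$ lies in $H_0^1(\Omega)$. By Lemmas 2(a) and 3,
$$DU_\varepsilon\Rightarrow P:=Du+\nabla_yv,\qquad a_\varepsilon\Rightarrow a,\qquad a_\varepsilon DU_\varepsilon\Rightarrow aP .$$
Strong two-scale convergence is linear and includes convergence of norms. So (7) yields
$$\lambda\limsup_{\varepsilon\to0}\|Du_\varepsilon-DU_\varepsilon\|\le\|\bar J+\operatorname{div}_y\sigma-aP\|. \tag{8}$$

**Step 3: the choice of $\sigma$.** In $L^2(\Omega\times Y)$, expand
$$J-\bar J=\sum_{\nu\in\mathbb Z^n\setminus\{0\}}J_\nu(p)\,e^{2\pi i\nu\cdot y}.$$
By (4), $\nu\cdot J_\nu=0$. Hence $J-\bar J$ is an $L^2$ limit of real parts of finite sums of fields $c(p)e^{2\pi i\nu\cdot y}$, with $\nu\ne0$, $c\in C_c^\infty(\Omega;\mathbb C^n)$ and $\nu\cdot c=0$. Each such field equals $\operatorname{div}_y\sigma$ for the skew-symmetric matrix
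$$\sigma_{lm}=\frac{c_l\nu_m-c_m\nu_l}{2\pi i|\nu|^2}\,e^{2\pi i\nu\cdot y}.$$
The left side of (8) does not involve $\sigma$. So we may let $\operatorname{div}_y\sigma\to J-\bar J$. Since $J=aE$, we obtain
$$\limsup_{\varepsilon\to0}\|Du_\varepsilon-DU_\varepsilon\|\le\frac{\Lambda}{\lambda}\|E-P\| .$$

**Step 4: conclusion.** The space $C_c^\infty(\Omega\times Y)$ is dense in $L^2(\Omega;H^1(Y))$. So $\|E-P\|=\|\nabla_y(u_1-v)\|$ can be made arbitrarily small, and Lemma 3(a) gives $Du_\varepsilon\Rightarrow E$. Multiplying by $G^{-1}$ gives the assertion about gradients.

Taking test functions independent of $y$ in (2), and using Lemma 2(a), gives $Du_\varepsilon\rightharpoonup\bar E=Du$ in $L^2(\Omega)$. That is, $u_\varepsilon\rightharpoonup u$ in $H_0^1(\Omega)$. $\square$

### Part (ii)

Let $\phi\in C_c(N;L^2(Y))$. By convexity, $|\phi^\varepsilon|^2\le\sum_j\psi_j|\phi_j|^2$. There are at most $Cr^{-n}$ patches. In the chart $x_j$, the patch $V_j^+$ is covered by $C(r/\varepsilon)^n$ period cubes of volume $\varepsilon^n$. Hence
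$$\|\phi^\varepsilon\|\le C\sup_p\|\phi(p,\cdot)\|_{L^2(Y)} .$$
Test functions approximate $\phi$ in the norm on the right. So Lemma 3(a,b) gives $\phi^\varepsilon\Rightarrow\phi$. Applying this to the entries of $A$, multiplied by a cutoff equal to $1$ near $\overline\Omega$, gives $A^\varepsilon\Rightarrow A$.

Each $A_j$ is $K$-elliptic for the metric $G(p_j)$. By (3), their convex combination $A^\varepsilon$ is $(K+O(r))$-elliptic, and $\widetilde A^\varepsilon=A^\varepsilon+O(r)$ uniformly. If $A$ is self-adjoint, then (3) also gives $G^{-1}A_j^TG=A_j+O(r)$. So passing to self-adjoint parts changes both tensors by $O(r)$.

For small $\varepsilon$, all these tensors are therefore $2K$-elliptic, and they have the same strong two-scale limit $A$. $\square$

This completes the proof of the theorem of [1].

## 6. Two by-products

The introduction of [1] asks for quantitative estimates. It also asks whether arbitrary manifolds can be treated by letting the frame degenerate.

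**Corollary 1 (a rate).** *In (ii), suppose that $A$ and $\partial\Omega$ are smooth and $f\in C^\infty(\overline\Omega)$. Then $u\in C^\infty(\overline\Omega)$. Extend $u$ to an element of $C_c^\infty(N)$, and define $u_1,E,J$ on $N\times Y$ by the same formulas. For each family in (ii),*
$$\|u_\varepsilon-u\|+\|Du_\varepsilon-E^\varepsilon\|\le C\kappa .$$
*This is $O(\varepsilon^{(\alpha-\beta)/2})$ for the scales of [1], and $O(\varepsilon^{1/3})$ for $\delta=\varepsilon$, $r=\varepsilon^{1/3}$.*

*Proof.* By elliptic regularity, $w_\xi$, $a^*$ and $u$ are smooth. So $u_1$, $E$ and $J$ are test functions. Put $\Theta=\Delta_y^{-1}(J-\bar J)$ and $\sigma_{lm}=\partial_{y_m}\Theta_l-\partial_{y_l}\Theta_m$. Since $\operatorname{div}_y\Theta=0$, we have $\operatorname{div}_y\sigma=J-\bar J$.

Let $\rho=\min\{1,d(\cdot,\partial\Omega)/\varepsilon\}$ and $U=u+\varepsilon\rho\,u_1^\varepsilon\in H_0^1(\Omega)$. The field $DU$ is uniformly bounded, and $\rho=1$ outside a strip of volume $O(\varepsilon)\le C\kappa^2$. Also $a_\varepsilon=a^\varepsilon+O(r)$. So Lemma 2(a) gives
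$$DU\approx E^\varepsilon,\qquad a_\varepsilon DU\approx J^\varepsilon\approx\bar J+(\operatorname{div}_y\sigma)^\varepsilon .$$
Now apply (7) and Poincaré's inequality. $\square$

Every closed connected Riemannian manifold has a smooth orthonormal frame on an open set of full measure. For example, remove the cut locus of a point and orthonormalize the normal coordinate frame.

**Corollary 2 (arbitrary closed manifolds).** *Instead of $N\supset\overline\Omega$, assume that $M\setminus N$ has measure zero and that the frame is orthonormal. Omit the terms with $p_j\notin N$ from the definition of $\phi^\varepsilon$. Then (i) still holds. It applies to $A_\varepsilon=I+(A-I)^\varepsilon$ for every $K$-elliptic $A\in C(N;L^2(Y))$.*

*Proof.* For a test function $\phi$ and small $\varepsilon$, the function $\phi^\varepsilon$ vanishes outside a fixed compact subset of $N$. The proof of (i) differentiates the frame only on such sets. So it is unchanged, except that in Steps 2 and 3 we take $v$ and $c$ compactly supported over $\Omega\cap N$. These are still dense, since $\Omega\setminus N$ has measure zero.

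The given $A_\varepsilon$ is a convex combination of $I$ and the $A_j$, so it is $K$-elliptic. Let $\phi$ be an entry of $A-I$, and let $\zeta\in C_c^\infty(N;[0,1])$. The first paragraph of the proof of (ii) gives $(\zeta\phi)^\varepsilon\Rightarrow\zeta\phi$. Moreover,
$$|\phi^\varepsilon-(\zeta\phi)^\varepsilon|\le C(1-\zeta^\varepsilon)\approx C(1-\zeta).$$
Letting $\zeta\to1$ in $L^2$ and using Lemma 3(a) gives $\phi^\varepsilon\Rightarrow\phi$. Hence $A_\varepsilon\Rightarrow A$. $\square$
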